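# First return times on sparse random graphs beyond the 1/c expansion

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the probability that a random walk on an infinite Erdős–Rényi graph of large mean degree $c$ first returns after $2n$ steps, allowing $n$ to grow with $c$. We prove that it is the sum of a perturbative term, constructed here to all orders in $1/c$, and an explicit nonperturbative term due to dangling chains. The relative error is $O(1/c)$ uniformly for $n\le c^{5/2}/\log^2c$, and the exponent $5/2$ is optimal. The formula of Evnin and Horinouchi is recovered as the second-order truncation of the first term. The second term takes over abruptly at $n=2c/\log(c/8)-5/2$. For all $n\ge c$, we also find the logarithm of the probability with relative error $O(c^{-1/2})$.

## 1 Introduction

The time a random walker needs to get back to its starting point is one of the simplest dynamical probes of a network. Quick returns test the immediate neighborhood, while slow ones are sensitive to rare places where the walker can be held up. On a random network, both effects enter the same averaged distribution, and one would like to know how the first gives way to the second.

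For large random regular graphs, Tishby, Biham and Katzav [1] expressed the first return probabilities through the Catalan numbers $C_n=\frac1{n+1}\binom{2n}{n}$. Erdős–Rényi graphs are harder because their degrees fluctuate. Masuda and Konno [2] obtained approximate formulas by treating repeated entries into a subtree as independent, and left the long-time behavior open. Message-passing approximations were developed in [3]. Evnin and Horinouchi [4] used a supersymmetric saddle point calculation to estimate the averaged generating function at mean degree $c$ as

$$
\frac{c+1}{2c}\left(1-\sqrt{1-\frac{4z^2}{c+1}+\frac{4z^2(2Z-cZ^2)}{(c+1)^2}}\right),\qquad Z=\frac{4z^2/c^2}{\big(1+\sqrt{1-4z^2/c}\big)^2}.\tag{1.1}
$$

This is an expansion to relative order $1/c^2$ at a fixed number of steps. Related expansions for adjacency spectra appear in [5, 6].

The coefficients of (1.1) decay exponentially, which cannot remain correct forever. Chains of low-degree vertices have long been known to cause slower relaxation [7, 8, 9]. Following [10, 11], Heydenreich, Müller and Terveer [12] proved that averaged return probabilities on the infinite limiting tree decay as $\exp[-\Theta(n^{1/3})]$ at fixed $c>1$, without matching constants. Dangling chains also control the Laplacian spectral gap when $c$ is of order $\log N$, with $N$ the number of vertices [13].

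Our aim is a single formula that connects these regimes. Let $F(2n)$ be the averaged probability of a first return after $2n$ steps, with $N\to\infty$ taken first. Writing $[s^m]$ for coefficient extraction, define

$$
B_R(n)=\frac{1}{n\,c^n}\,[s^{n-1}]\,(1+s)^{2n-2}P_R(s)^n,\qquad P_R(s)=1+\sum_{r=1}^R\frac{p_r(s)}{c^r},\tag{1.2}
$$

$$
T(n)=\sum_{k\ge2}c^{k-1}e^{-kc}\;\frac2k\,\sin^2\frac{\pi}{2k}\,\cos^{2n-2}\frac{\pi}{2k}.\tag{1.3}
$$

The polynomials $p_r$ come from a recursion given in section 3, and the first three are

$$
p_1=-s,\qquad p_2=2s^2-s,\qquad p_3=s^4-6s^3+5s^2-2s.\tag{1.4}
$$

We shall prove that, for each fixed $R\ge0$ and $c\to\infty$,

$$
\boxed{F(2n)=B_R(n)\Big[1+O\Big(\frac{n}{c^{R+1}}\Big)\Big]+T(n)\Big[1+O\Big(\frac1c\Big)\Big]}\tag{1.5}
$$

uniformly for $1\le n\le c^{5/2}/\log^2c$. We shall also prove that, uniformly for all $n\ge c$,

$$
-\log F(2n)=\big[1+O(c^{-1/2})\big]\,\min_{k\ge2}\Big\{kc-2n\log\cos\frac{\pi}{2k}\Big\},\tag{1.6}
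$$

where $k$ runs over integers. Formula (1.1) corresponds to $B_2$ alone.

Section 2 sets up the generating function, and section 3 treats walks that meet only vertices of large degree. Section 4 represents the remaining walks by finite trees, whose trapping strength is analyzed in section 5. Section 6 shows that chains dominate. We assemble the results in section 7 and close with an outlook in section 8.

Throughout, $c$ is sufficiently large. The letters $A$ and $\gamma$ denote large and small positive constants that may change from line to line and depend at most on $R$. Constants with subscripts are fixed.

## 2 The generating function on the limiting tree

Each edge is present with probability $c/N$, and the walker jumps to a uniformly chosen neighbor at every step. An isolated starting vertex contributes zero. As $N\to\infty$, a neighborhood of fixed radius converges in law to that of the Galton–Watson tree with Poisson offspring distribution $w_r=e^{-c}c^r/r!$ [14]. Returns at odd times disappear in this limit.

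The first step takes the walker from the origin to a vertex $v_1$. This vertex and its descendants form a *branch*, in which the numbers of children $K_v$ are independent Poisson variables. An *excursion* is a walk from $v_1$ stopped on reaching the origin. An excursion of $2n-1$ steps makes $n$ inward steps, and we give each of them a weight $x$.

Let $g_v(x)$ be the corresponding generating function for reaching the parent of $v$ from $v$. Summing over the number of visits to the children $i$ of $v$ gives the standard tree recursion (compare [3]),

$$
g_v=\frac{x}{1+K_v-\sum_i g_i},\qquad F(2n)=(1-e^{-c})\,\varphi_n,\qquad \varphi_n\equiv\big\langle[x^n]g_{v_1}\big\rangle .\tag{2.1}
$$

On a finite tree, these series converge at $x>0$ whenever all the denominators are positive.

Set $\delta=10^{-3}$ and $M=\delta c$. Call a vertex *high* if $K_v\ge M$, and *low* otherwise. The Poisson tail bound gives

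$$
\sum_{r<M}\frac{c^r}{r!}\le (e/\delta)^{\delta c}\le e^{c/100}.\tag{2.2}
$$

Excursions that visit only high vertices have the generating function

$$
h_v=\frac{x\,\mathbf 1_{K_v\ge M}}{1+K_v-\sum_ih_i},\qquad |h_v|\le\frac{2|x|}{M}\le\frac12\quad\text{for }|x|\le M/4.\tag{2.3}
$$

The bound follows by induction on the depth and monotone convergence. In particular, their contribution $\varphi_n^{\rm high}$ to $\varphi_n$ is at most $(4/M)^n$.

## 3 The perturbative expansion

Put $x=cy$ and $a(y)=\langle h_v\rangle$. We have $a'(0)=\langle c\,\mathbf 1_{K\ge M}/(K+1)\rangle\to1$. By (2.3) and Cauchy's estimates, $a=y\,(a'(0)+O(y))$ uniformly in $c$. We can therefore use

$$
s=\frac{a}{1-a}
$$

as the independent variable in a disk $|s|\le s_0$, with $s_0$ independent of $c$. In this disk, $\xi_v=h_v/a$ is bounded by a constant. The recursion (2.3) becomes

$$
\xi_v=\frac{Y_v}{P},\qquad Y_v=\frac{\mathbf 1_{K_v\ge M}}{1+\Delta_v[\xi]/c},\qquad P(s)=\langle Y_v\rangle,\qquad \Delta_v[\xi]=1+s+K_v-c-s\sum_i(\xi_i-1),\tag{3.1}
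$$

together with

$$
y=\frac{a(1-a)}{P}=\frac{s}{(1+s)^2P(s)}.\tag{3.2}
$$

Lagrange inversion, which was also applied to the approximate equation of [2], now gives the exact identity

$$
\varphi_n^{\rm high}=\frac1{n\,c^n}[s^{n-1}](1+s)^{2n-2}P(s)^n.\tag{3.3}
$$

To use it at growing $n$, we need to control the sum of the absolute values of the coefficients of $P$. A bound in a small disk is not enough for that, so we first regularize (3.1).

For a power series $f=\sum f_ms^m$, put $|f|_1=\sum|f_m|$ and $\|f\|^2=\sum(m+1)^2|f_m|^2$. The second norm is a Hilbert norm. The Cauchy–Schwarz and Young inequalities give $|f|_1\le2\|f\|$ and $\|ff'\|\le4\|f\|\|f'\|$. Starting from $\zeta^{(0)}_v=1$, define

$$
X^{(m)}_v=\frac{\mathbf 1_{G}}{1+\Delta_v[\zeta^{(m)}]/c},\qquad G=\big\{\|\Delta_v[\zeta^{(m)}]\|\le c/100\big\},\qquad \zeta_v^{(m+1)}=\frac{X^{(m)}_v}{\langle X_v^{(m)}\rangle}.\tag{3.4}
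$$

The constant term of $\Delta_v$ shows that $G$ implies $K_v\ge M$.

We claim that $\|\zeta^{(m)}\|\le2$ for all $m$. Suppose this holds at step $m$. Given $K_v$, the sum $\sum_i(\zeta_i-1)$ consists of independent centered vectors of norm at most 3. Its mean norm is at most $3\sqrt{K_v}$. By the bounded differences inequality [15], its norm exceeds $3\sqrt{K_v}+t$ with probability at most $e^{-t^2/(18K_v)}$. Combining this with the Poisson tails yields, uniformly in $m$,

$$
\Pr(\text{not }G)\le e^{-\gamma c},\qquad \langle\|\Delta\|^l\rangle=O(c^{l/2})\quad\text{for each fixed }l.\tag{3.5}
$$

On $G$, the geometric series gives $\|X-1\|\le1/96$. Hence $\|\langle X\rangle-1\|\le1/50$ and $\|\zeta^{(m+1)}\|\le2$, which closes the induction.

Expanding the denominator in (3.4) and using (3.5), we obtain for each fixed $q$, in the norm $\|\cdot\|$,

$$
\langle X^q\rangle=\sum_{l=0}^{2R+1}\binom{-q}{l}\frac{\langle\Delta^l\rangle}{c^l}+O(c^{-R-1}),\qquad \big\langle(\zeta^{(m+1)})^q\big\rangle=\frac{\langle X^q\rangle}{\langle X\rangle^q}.\tag{3.6}
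$$

Up to a shift, $\Delta$ is compound Poisson, with cumulants

$$
\kappa_1=1+s,\qquad \kappa_l=c\,\big\langle(1-s(\zeta^{(m)}-1))^l\big\rangle\quad(l\ge2).\tag{3.7}
$$

Each $\langle\Delta^l\rangle/c^l$ is a polynomial in the quantities $\kappa_i/c^i$. The moments of $\zeta^{(m)}$ thus enter (3.6) with at least one extra power of $1/c$, and every iteration fixes one more order. By induction on $R$, for all $m\ge R$ the moments of $\zeta^{(m)}$ and $X^{(m)}$ have expansions through order $c^{-R}$. Their coefficients are polynomials in $s$ independent of $m$, and the errors are uniform in $m$. This defines the polynomials $p_r$ through

$$
\|\langle X^{(m)}\rangle-P_R\|\le Ac^{-R-1}\qquad(m\ge R).\tag{3.8}
$$

We now remove the regularization. For $|s|\le s_0$, with $s_0$ decreased if necessary, $|P|\ge1/2$. Also, $|1+\Delta_v[\xi]/c|\ge\delta/2$ whenever $K_v\ge M$. Comparing (3.1) with (3.4) at such $s$ gives

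$$
\langle|Y-X^{(m)}|\rangle\le Ae^{-\gamma c}+A|s|\,\langle|\xi-\zeta^{(m)}|\rangle,\qquad \langle|\xi-\zeta^{(m+1)}|\rangle\le A\langle|Y-X^{(m)}|\rangle.
$$

For small enough $s_0$, this is a contraction. Taking $m=\lceil c\rceil$, we get $|P-\langle X^{(m)}\rangle|\le Ae^{-\gamma c}$ in the disk. The coefficients of $s^l$ in these two functions therefore differ by at most $Ae^{-\gamma c}s_0^{-l}$. Together with (3.8), this shows that

$$
\sum_{l<n}\big|[s^l](P-P_R)\big|\le Ac^{-R-1}\qquad\text{for } n\le\gamma c.
$$

Only these coefficients enter (3.3). We have $|P_R-1|_1\le A/c$, and every coefficient of $(1+s)^{2n-2}$ is at most $nC_{n-1}$. Consequently, for $n\le\gamma c$,

$$
\varphi_n^{\rm high}=B_R(n)\big[1+O(n/c^{R+1})\big],\qquad B_R(n)=\frac{C_{n-1}}{c^n}\big[1+O(n/c)\big].\tag{3.9}
$$

For every $n$, the same reasoning gives $|B_R(n)|\le(5/c)^n$.

It remains to verify (1.4). Write $\epsilon=1/c$. Equation (3.6) gives $\langle\zeta^q\rangle=1+\binom q2\epsilon+O(\epsilon^2)$. With $\nu=\langle\zeta^2\rangle-1$, it follows that $\kappa_2=c(1+s^2\nu)$, $\kappa_3=c(1+3s^2\nu)+O(\epsilon)$, and $\kappa_l=c+O(1)$ for $l\ge4$. Then

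$$
\langle X\rangle=1-s\epsilon+(2s^2-s)\epsilon^2+O(\epsilon^3),\qquad \langle X^2\rangle=1+(1-2s)\epsilon+(6s^2-6s+2)\epsilon^2+O(\epsilon^3),
$$

so that $\nu=\epsilon+(s^2-2s+2)\epsilon^2+O(\epsilon^3)$.

At the next order, the $\nu$-independent part of $\langle X\rangle$ is the expansion of $\langle c/(K+1+s)\rangle=c\int_0^1(1-t)^se^{-ct}dt$. The terms linear in $\nu$ come from $\kappa_2$, $-\kappa_3$, $-3\kappa_1\kappa_2$ and $3\kappa_2^2$. Altogether,

$$
\langle X\rangle=1-s\epsilon+s(s-1)\epsilon^2-s(s-1)(s-2)\epsilon^3+\epsilon s^2\nu\,(1-3s\epsilon)+O(\epsilon^4),
$$

which is (1.4).

## 4 A skeleton representation

Consider an excursion that visits a low vertex. Its *skeleton* is the smallest subtree containing $v_1$ and all the low vertices visited. We regard it as a plane tree, ordered by the labels of the children. A skeleton vertex has $j_v$ children inside the skeleton and $r_v=K_v-j_v$ outside it.

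Erasing the detours outside the skeleton leaves a *reduced walk*. It crosses every skeleton edge and departs $t_v\le n$ times from $v$. The erased detours visit only high vertices. By (2.3), summing over them at $0<x\le M/4$ gives each departure of the reduced walk a factor of at most $(1+j_v+r_v/2)^{-1}$.

The mean number of copies of a plane tree with prescribed $r_v$ is $\prod_vw_{K_v}\binom{K_v}{j_v}=\prod_v(c^{j_v}/j_v!)\,w_{r_v}$. Therefore $x^n$ times the contribution of these excursions to $\varphi_n$ is bounded by the sum, over skeletons and reduced walks, of

$$
x^{\#\text{inward steps}}\prod_v\frac{c^{j_v}}{j_v!}\sum_{r_v}w_{r_v}\,(1+j_v+r_v/2)^{-t_v}.\tag{4.1}
$$

Put $\tau=c/(4\log c)$ and divide the vertices into four types. For each type, the sum over $r$ in (4.1) is bounded as follows.

| Type | Condition | Bound on the sum over $r$ | $\alpha$ |
|---|---|---|---|
| wide | $r\ge M$ | $\alpha\,(1+j+M/2)^{-t}$ | $1$ |
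| quiet | $r<M$, $t\le\tau$ | $\alpha\,(1+j+M/2)^{-t}$ | $e^{-c/2}$ |
| sealed | $r=0$, $t>\tau$ | $\alpha\,(1+j)^{-t}$ | $e^{-c}$ |
| leaky | $0<r<M$, $t>\tau$ | $\alpha\,(1+j)^{-t}$ | $e^{-c-c^{1/5}}$ if $1+j\le\sqrt c$, otherwise $e^{-0.99c}$ |

The quiet bound follows from (2.2) and $(1+M/2)^\tau\le e^{c/4}$. The second leaky bound is (2.2). For the first leaky bound, we must estimate

$$
\sum_{0<r<M}\frac{c^r}{r!}\Big(1+\frac r{2\sqrt c}\Big)^{-\tau}.
$$

A term with $r\le c^{3/4}$ is at most $(c\,e^{-\tau/(2c^{3/4})})^r$. The remaining terms add up to at most $e^{c/100}(c^{1/4}/2)^{-\tau}\le e^{-c/20}$. The total is below $e^{-c^{1/5}}$, as required.

Wide and quiet vertices will be called *open*, and the other two types *trapped*. Trapped vertices can occur only if $n>\tau$. Every leaf of a skeleton is low, and is therefore quiet or trapped. A connected component of the trapped vertices is a *cluster*.

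For a cluster, let $\hat g$ be the generating function (2.1) obtained by treating it as a complete branch, with no other children attached. Put $\gamma_1=\delta/800$ and $\gamma_0=\delta\gamma_1/4$. We call $x\in[1,\gamma_0c]$ *admissible* for a skeleton with assigned types if all its $\hat g(x)$ converge and

$$
\sum_{\rm clusters}(\hat g(x)-1)\le M/8.\tag{4.2}
$$

Each term here is nonnegative, since $\hat g(1)=1$ for a finite branch.

Let $L_0$ count the skeleton edges with two open ends, and $L_1$ the other skeleton edges. We claim that, for admissible $x$, the contribution of the typed skeleton to $\varphi_n$ is at most

$$
x^{-n}\,c^{L_1+1}\,(e/100)^{L_0}\prod_v\alpha_v.\tag{4.3}
$$

To prove this, take an open vertex with $j'\ge1$ open children. Multiply the weight of every step from it to an open child by $b=\max(1,100c/j')$. Each edge is crossed, so we may compensate with a factor $b^{-j'}$, and

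$$
\frac{c^j}{j!}\,b^{-j'}\le c^{j-j'}(e/100)^{j'}.
$$

Now drop all restrictions on the reduced walk, and let $\tilde g_v$ be the resulting generating functions. By induction from the leaves, $\tilde g_v\le\gamma_1$ at open vertices and $\tilde g_v\le\hat g_v$ at trapped ones. Indeed, an open child of a trapped vertex adds $1-\tilde g_i\ge0$ to the denominator. At an open vertex, $bj'\le100c+j'$ and (4.2) bound the denominator from below by

$$
M/2-100c\gamma_1-M/8=M/4,
$$

so that $\tilde g_v\le4x/M\le\gamma_1$. Finally, $\tilde g_{v_1}\le1+M/8\le c$, which proves (4.3).

We next sum over skeletons with $k$ trapped and $q$ quiet vertices. At most $k$ edges lead to a trapped child. For an edge from a trapped parent to an open child, descend until the first trapped vertex or leaf is met. That vertex determines the edge, so there are at most $k+q$ such edges. Thus $L_1\le2k+q$.

There are at most $16^m$ typed plane trees with at most $m$ vertices. Since $16e/100<1/2$, the sum over $L_0$ converges. A skeleton has at most $k+q$ leaves, so at most $2(k+q)/\sqrt c$ of its vertices have $1+j>\sqrt c$. Hence

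$$
\prod_v\alpha_v\le e^{-kc-qc/2+(k+q)\sqrt c/50}.
$$

Summing over $q$, we find that any family of skeletons with $k$ trapped vertices and a common admissible $x$ contributes at most

$$
x^{-n}e^{-kc+(k+1)\sqrt c}.\tag{4.4}
$$

There is an extra factor $e^{-c/3}$ if every skeleton in the family has a quiet vertex.

If $k\le1$, then $x=\gamma_0c$ is admissible, because a single vertex has $\hat g=x$. If $k=0$, there must be a quiet leaf. The total contribution of $k\le1$ is therefore at most

$$
e^{-c/4}(\gamma_0c)^{-n}.\tag{4.5}
$$

## 5 The trap structure

To find admissible values of $x$ for larger clusters, we use an angular substitution of Prüfer type. Write $x=\sec^2\omega$ with $0<\omega\le\pi/4$, and $\hat g_v=1+\tan\omega\tan\theta_v$. The recursion (2.1) becomes

$$
\theta_v=\omega+\arctan\sum_i\tan\theta_i,\tag{5.1}
$$

and the denominators are positive as long as all angles stay below $\pi/2$.

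Each vertex adds $\omega$ to the angle, while merging two subtrees loses some angle. The loss $\theta+\theta'-\arctan(\tan\theta+\tan\theta')$ increases in both arguments, as differentiation shows. For $\theta,\theta'\ge\omega$, it is thus at least

$$
2\omega-\arctan(2\tan\omega)=\int_0^\omega\frac{6\tan^2t}{1+4\tan^2t}\,dt\ge\frac25\,\omega^3.
$$

A tree with $k$ vertices and $m+1$ leaves involves $m$ mergers. Set $\Theta=k\omega-\frac25m\omega^3$, and note that $\Theta$ can only decrease on passing to the subtree of a child. Induction then shows that

$$
\Theta<\pi/2\quad\Longrightarrow\quad \hat g\text{ converges and }\ \hat g-1\le\tan\omega\tan\Theta.\tag{5.2}
$$

This is a quantitative inequality of Faber–Krahn type; see [16] for such inequalities on trees.

Define

$$
\psi(u)=2\log\cos\frac{\pi}{2u},\qquad \eta=\frac{32}{M}.
$$

Choose $\omega=\pi/(2(k+\eta))$ with $k\ge2$, so that $x=e^{-\psi(k+\eta)}$. By (5.2) and the superadditivity of the tangent, any collection of clusters with at most $k$ vertices in total satisfies

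$$
\sum(\hat g-1)\le\tan\omega\cot(\eta\omega)\le2/\eta=M/16.\tag{5.3}
$$

This $x$ is therefore admissible for every skeleton with $k$ trapped vertices.

The branch is a chain of exactly $k$ vertices with probability $c^{k-1}e^{-kc}$. Reflecting the chain about its free end gives the gambler's ruin problem on $\{0,\dots,2k\}$ [17]. With $\omega_k=\pi/2k$, its excursion probabilities are

$$
f^{(k)}_n=\frac1k\sum_{\substack{0<l<2k\\ l\text{ odd}}}\sin^2(l\omega_k)\cos^{2n-2}(l\omega_k).\tag{5.4}
$$

The terms $l=1$ and $l=2k-1$ produce (1.3). All terms are nonnegative, and in a chain $v_1$ is low. Hence, for every $n$,

$$
\varphi_n\ge\varphi_n^{\rm high}+T(n).\tag{5.5}
$$

Since $e^{t^2/2}\cos t$ decreases on $[0,\pi/2]$, the term with $l\le k$ in (5.4) is at most $l^2e^{-(n-1)(l^2-1)\omega_k^2}$ times the first. Summing over $l$ gives

$$
f_n^{(k)}\le A\,(k^{-3}+n^{-3/2})\,e^{n\psi(k)}\qquad(k\ge2,\ n\ge1).\tag{5.6}
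$$

We shall also need to shift the argument of $\psi$ slightly. Put

$$
E_k(u)=c^{k-1}e^{-kc}k^{-3}e^{n\psi(u)},
$$

so that $T(n)$ is comparable to $\sum_{k\ge2}E_k(k)$. On $u\ge2$, the function $\psi$ is concave, with $\psi'(u)$ comparable to $u^{-3}$. Therefore

$$
\psi(k+t)\le(1-\sigma)\psi(k)+\sigma\psi(k+1),\qquad\sigma=At,\tag{5.7}
$$

for small $t\ge0$. Likewise, $\psi(k-t)\le(1-\sigma)\psi(k)+\sigma\psi(k-1)$ with $\sigma=\gamma t$, for $k\ge3$ and $0\le t\le1$.

Now $E_k(k+1)\le e^cE_{k+1}(k+1)$ and $E_k(k-1)\le ce^{-c}E_{k-1}(k-1)$. The inequality between geometric and arithmetic means gives

$$
\sum_{k\ge2}E_k\big(k+O(1/c)\big)\le A\,T(n),\qquad E_k(k-t)\le Ae^{-\gamma ct}\,T(n),\tag{5.8}
$$

where the shifts in the first sum are nonnegative and uniform in $k$.

## 6 Asymptotic estimates

We now show that skeletons with $k\ge2$ trapped vertices contribute at most $T(n)[1+O(1/c)]$ when $n\le c^{5/2}/\log^2c$. We may assume $n>\tau$, since otherwise they do not occur.

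Let $\ell=1+(n/c)^{1/3}$. The terms $k=2$ and $k=\lceil\ell\rceil$ of (1.3) give

$$
T(n)\ge ce^{-2c}2^{-n},\qquad T(n)\ge e^{-Ac\ell}.\tag{6.1}
$$

Choose $k_0$ to be a sufficiently large constant multiple of $\ell$ that $\sum_{k>k_0}e^{-kc/2}\le e^{-c}T(n)$. By (4.4) and (5.3), all skeletons with $k>k_0$ together contribute at most $e^{-c}T(n)$. In our range of $n$,

$$
k_0^2\le\frac{Ac}{(\log c)^{4/3}},\qquad \frac{n}{k_0^2}\ge\gamma\tau.\tag{6.2}
$$

In particular, the factor $e^{(k+1)\sqrt c}$ in (4.4) is $e^{o(c)}$ for $k\le k_0$. We go through the remaining possibilities in turn.

*There is a quiet vertex.* Use $x=e^{-\psi(k+\eta)}$ in (4.4), with the extra factor $e^{-c/3}$. By (5.8), the total is at most $e^{-c/4}T(n)$.

*There are at least two clusters.* If $k\ge3$, split the clusters into two groups, each with at most $k-1$ vertices. Applying (5.3) to each group shows that $x=e^{-\psi(k-1+\eta)}$ is admissible. Then (4.4) is at most $e^{-c+o(c)}E_{k-1}(k-1+\eta)$, and the total is at most $e^{-c/2}T(n)$.

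If $k=2$, both clusters are single vertices and $x=4$ is admissible. By (6.1), the contribution is at most $2^{-\tau}e^{3\sqrt c}\,T(n)$.

In every other case there is one cluster and no quiet vertex. All leaves then lie in the cluster, so the skeleton is a chain of $d\ge0$ wide vertices followed by the cluster. Every cluster vertex has $1+j\le k\le\sqrt c$. Sum (4.3) over $d$ and over the choice of leaky vertices. For a given cluster shape and an admissible $x=e^{-\psi(u)}$, the result is at most

$$
Ac^2k^3E_k(u).\tag{6.3}
$$

*The cluster is not a chain.* Suppose it has $m+1\ge2$ leaves, so that $k\ge3$. Take $u=k-m/(2k^2)$ and $\omega=\pi/2u$. Since $\frac25\omega^2\ge0.98/k^2$ and $k^2=o(c)$,

$$
\Theta/\omega\le u-0.48\,m/k^2\le u-\eta.
$$

As in (5.3), this makes $x=e^{-\psi(u)}$ admissible. The number of shapes is the Narayana number $\frac1{k-1}\binom{k-1}{m}\binom{k-1}{m+1}\le k^{2m}$. By (5.8), (6.2) and (6.3), the total is at most

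$$
Ac^2\,T(n)\sum_{k\le k_0}k^3\sum_{m\ge1}\big(k^2e^{-\gamma c/k^2}\big)^m\le c^{-2}\,T(n).
$$

*The cluster is a chain with a leaky vertex.* Take $u=k+\eta$. Requiring a leaky vertex multiplies (6.3) by at most $2ke^{-c^{1/5}}$, so the total is again at most $c^{-2}T(n)$.

*The cluster is a sealed chain and $d\ge1$.* These configurations are suppressed only by a power of $c$, and require a finer estimate. Let $g^{(k)}=\sum_nf_n^{(k)}x^n$. In a given environment, their generating function is bounded coefficientwise by

$$
\Gamma=U\sum_{p\ge1}V^{p-1}\big(g^{(k)}\big)^p.
$$

Here $p$ counts entries into the cluster. The series $U$ describes the travel before the first entry and after the last exit, and $V$ the travel between an exit and the next entry.

At $x=4$, a step from a wide vertex, including its detours, has weight at most $8/M$, and there are two directions to choose from. Thus

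$$
U(4)\le4(16/M)^{2d},\qquad V(4)\le32/M.
$$

Let $\lambda=e^{\psi(k)}\ge1/2$ and $\beta(x)=\sum_{m\ge0}(m+1)^{-3/2}x^m$, and write $\preceq$ for coefficientwise inequality. The last bounds and (5.6) give

$$
U(x/\lambda)\preceq A\,U(4)\,\beta,\qquad V(x/\lambda)\preceq\frac Ac\,\beta,\qquad g^{(k)}(x/\lambda)\preceq A\beta+\frac{A}{k^3(1-x)}.
$$

We also have $\beta^2\preceq A\beta$ and $\beta/(1-x)\preceq A/(1-x)$. Expanding the $p$-th power and summing over $p$, we obtain

$$
\Gamma(x/\lambda)\preceq A\,U(4)\Big[\beta+\sum_{i\ge1}\frac{(A/c)^{i-1}}{k^{3i}(1-x)^i}\Big]=A\,U(4)\Big[\beta+\frac{k^{-3}}{1-x-A/(ck^3)}\Big].
$$

Since $n\ge k^2$ by (6.2), it follows that

$$
[x^n]\Gamma\le A\,U(4)\,k^{-3}\lambda^ne^{An/(ck^3)}\le A\,U(4)\,k^{-3}e^{n\psi(k+O(1/c))}.
$$

The mean number of copies of this skeleton is at most $c^{d+k-1}e^{-kc}$, and $\sum_{d\ge1}c^d(16/M)^{2d}=O(1/c)$. By (5.8), the total contribution is $O(T(n)/c)$.

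*The cluster is a sealed chain and $d=0$.* The entire branch is then a chain, and the contribution is at most $\sum_{2\le k\le k_0}c^{k-1}e^{-kc}f_n^{(k)}$. By (6.2) and the comparison preceding (5.6), the higher modes in (5.4) have relative size $O(e^{-\gamma\tau})$. This last case contributes at most $T(n)[1+O(1/c)]$.

## 7 Return probability estimates

Combining section 6 with (4.5) and (5.5), we have, for $n\le c^{5/2}/\log^2c$,

$$
0\le\varphi_n-\varphi_n^{\rm high}-T(n)\le e^{-c/4}(\gamma_0c)^{-n}+\frac Ac\,T(n).\tag{7.1}
$$

For $n\le\gamma c$ with $\gamma$ small enough, the first term on the right is at most $e^{-c/8}c^{-n}$ and fits within the error in (3.9). For $n>\gamma c$, that term, $\varphi_n^{\rm high}$ and $|B_R(n)|$ are all at most $(A/c)^n$, which is below $T(n)/c$ by (6.1). The factor $1-e^{-c}$ in (2.1) is also absorbed. **This proves (1.5).**

To compare with [4], set $z^2=cy$ and call the expression (1.1) $a$. Removing the square root gives

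$$
a-\frac{c}{c+1}\,a^2=y\Big(1-\frac{2Z-cZ^2}{c+1}\Big).
$$

At leading order, $cZ=s$ and $ys=a^2$. Hence

$$
y=a(1-a)+\frac{a^2}{c}+\frac{a^2(1-s)}{c^2}+O(c^{-3}),
$$

which is exactly (3.2) with $P=P_2$, to this order. Thus (1.5) proves the result of [4] at each fixed $n$ and extends it to all orders. For example, (1.4) gives

$$
c^3F(6)=2-\frac4c-\frac1{c^2}-\frac1{c^3}+O(c^{-4}),\qquad c^4F(8)=5-\frac{15}c+\frac6{c^2}+\frac5{c^3}+O(c^{-4}).
$$

We can also locate the point where the expansion fails. For $n=o(c)$, formula (1.5) reduces to

$$
F(2n)\sim\frac{C_{n-1}}{c^n}+c\,e^{-2c}\,2^{-n}.\tag{7.2}
$$

By Stirling's formula, the logarithm of the ratio of the second term to the first is $n\log(c/8)-2c+\log c+\frac32\log n+O(1)$. This ratio increases with $n$. For bounded $n-n_*$, it equals $c^{\,n-n_*+o(1)}$, where

$$
n_*=\frac{2c}{\log(c/8)}-\frac52 .\tag{7.3}
$$

So, for any fixed $\varepsilon>0$, the Catalan term is asymptotically exact for $n\le n_*-\varepsilon$ and negligible for $n\ge n_*+\varepsilon$. The changeover involves at most one value of $n$.

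The function (1.1) is analytic and bounded for $|z|^2\le c/5$, so its coefficients are $O((5/c)^n)$. For $n\ge(2+\varepsilon)c/\log c$, it underestimates $F(2n)$ by a factor of at least $e^{\varepsilon c/2}$.

Beyond $n_*$, chains of increasing length take over one after another. On the scale $n\propto c$, length $k$ gives way to length $k+1$ at

$$
\frac nc=\frac1{\psi(k+1)-\psi(k)},\qquad k=2,3,\dots
$$

These values increase with $k$ by concavity, starting from $1/\log(3/2)$.

We turn to (1.6). Write $I=\min_{k\ge2}\{kc-n\psi(k)\}$ and let $n\ge c$. Keeping the minimizing term in (5.5), for which $k\le I/c$, gives $\log F(2n)\ge-I-O(I/c)$.

For the upper bound, recall that sections 4 and 5 placed no upper limit on $n$. Since $I\le2c+n\log2\le3n$, both $\varphi_n^{\rm high}$ and (4.5) are at most $e^{-I}$. By (5.7), $-kc+n\psi(k+\eta)\le-I+A$ for every $k\ge2$. Using (4.4) and $\psi<0$, the remaining skeletons contribute at most

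$$
\sum_{k\ge2}e^{-kc+(k+1)\sqrt c+n\psi(k+\eta)}\le A\,e^{-(1-2/\sqrt c)I}\sum_{k\ge2}e^{-(k-1)\sqrt c}.
$$

**This proves (1.6).** When $n/c$ is large, the minimum is asymptotic to $\frac32(\pi^2c^2n/2)^{1/3}$, which is a stretched exponential law with an explicit coefficient.

Finally, the exponent $5/2$ in (1.5) cannot be increased. Consider the branch with $k\ge3$ vertices formed by a chain that ends in a fork of two leaves. It has probability $\frac12c^{k-1}e^{-kc}$. By (5.1), its angle is $\theta(\omega)=(k-2)\omega+\arctan(2\tan\omega)$, which reaches $\pi/2$ at a point $\omega_*\ge\omega_k$ with $\omega_*=\omega_k+O(k^{-4})$.

The corresponding pole of $\hat g$ contributes

$$
\frac{2}{\theta'(\omega_*)}\,\tan^2\omega_*\,\cos^{2n}\omega_*
$$

to the excursion probability. The other spectral terms are nonnegative by reversibility. Since $\theta'\le k$, the fork adds at least $\frac12e^{-An/k^5}$ times the $k$-th term of (1.3) to the right-hand side of (5.5).

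For $n\ge c^{5/2}$, the second bound in (6.1) shows that the terms with $k\ge\gamma(n/c)^{1/3}$ carry at least half of $T(n)$. For those terms, $n/k^5\le A$. Therefore $F(2n)\ge(1+\gamma)T(n)$, while $B_R(n)$ is negligible, and (1.5) fails.

## 8 Outlook

At large mean degree, the first return distribution is governed by two kinds of walks. Those that stay among high-degree vertices generate the full $1/c$ expansion and dominate up to the time (7.3). Afterwards, the main contribution comes from walks that enter a chain attached directly to the starting vertex. Together they give the asymptotic probability, including its prefactor, almost up to $n=c^{5/2}$, where branched traps begin to matter.

We have determined only the logarithm of the probability beyond that scale. The recursion (5.1) gives the angle lost at each branching exactly, and may allow one to sum over branched traps as well. Our estimates are asymptotic in $c$, and we have not tried to make their constants useful at moderate degree. We have also taken $N\to\infty$ first. On a finite graph, trapping competes with returns around long cycles [1, 3], and it would be interesting to describe that competition uniformly in $N$, $c$ and $n$.
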